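\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathbb W}
\newcommand{\TT}{\widehat{\mathbb T}_n}
\newcommand{\VV}{\widehat{\mathbb V}_n}
\newcommand{\GG}{\widehat{\mathbb G}_n}
\newcommand{\hb}{\widehat\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}{\lfloor n\nu\rfloor}

\begin{document}

\begin{center}
{\bf\Large A short proof of the pivotal limit theorem for the RKHS estimator in functional linear regression}
\end{center}
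\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:}
Dette and Tang introduced a self-normalized test for the squared $L^2$-norm of the slope function in functional linear regression for time series. We give a short proof of their main theorem under weaker assumptions. The normal equation and two second-moment bounds yield their uniform Bahadur representation with a smaller remainder, and the limit distribution follows from a scalar martingale limit theorem. We also show that the asymptotic variance in the original statement is always zero, so that the positivity hypothesis of the pivotal limit cannot be met. Our proof allows a general normalization. It therefore gives both the theorem as stated and the pivotal limit under conditions that can be met.

\section{Introduction}

The functional linear model
\begin{equation}\label{model}
Y_i=\int_0^1X_i(t)\,\beta_0(t)\,dt+\e_i\,,\qquad i\in\mathbb Z\,,
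\end{equation}
is a basic tool of functional data analysis \citep[see, for example,][]{ramsay,hall}. A roughness-penalized estimator of $\beta_0$ was analysed in a reproducing kernel Hilbert space (RKHS) by \cite{yuancai}, and \cite{shang} derived a Bahadur representation for it from independent data. \cite{dt}, henceforth DT, considered stationary time series and the relevant hypotheses
\begin{equation}\label{rh}
H_0:\ d_0\le\Delta\qquad\text{versus}\qquad H_1:\ d_0>\Delta\,,\qquad\text{where } d_0=\int_0^1\beta_0^2(t)\,dt\,.
\end{equation}
Using the self-normalization of \cite{dkv}, they constructed a statistic with a pivotal limit. Their main result consists of an invariance principle, this pivotal limit, and the resulting level and consistency of the test (their Theorems 2.3--2.5). Our statement numbers and comments refer to the preprint of February 2022, which we have not compared with the journal text.

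The proof in DT, the only one we know, locates the estimator by a contraction argument. It controls the remainder by truncation, an exponential inequality in Hilbert space and chaining over Sobolev balls. It then uses the function-valued invariance principle of \cite{berkes} twice and concludes with a tightness argument. The purpose of this paper is to show that these steps can be avoided. The estimator solves a linear equation whose operator is the identity plus a centred average, and second moments suffice to control this average. Moreover, only one linear functional of the estimator contributes to the limit, so only a scalar limit theorem is needed.

The simpler argument also exposes a defect in the statement. DT assume that an asymptotic variance $\sigma_d^2$ is positive, but their other assumptions force $\sigma_d^2=0$. One could thus verify their pivotal limit theorem vacuously, which would say nothing about the test. We instead prove an invariance principle for a general normalization. One choice gives the statements of DT without appeal to the degeneracy. Another gives the pivotal limit whenever $\beta_0\neq0$, the errors have a positive spectral density, and the regularization parameter is $o(n^{-1/2})$.

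Section~\ref{sec:rkhs} introduces the estimator and Section~\ref{sec:sn} states the results. The proofs are in Appendix~\ref{app:A}, with auxiliary lemmas in Appendix~\ref{app:B}. No result of DT is used. Apart from textbook facts, we quote only the martingale invariance principle of \cite{mcleish}. We do not treat the two-sample and function-on-function extensions in DT.

The tools are not new. Bounding a preconditioned empirical covariance operator in Hilbert--Schmidt norm is standard in kernel ridge regression and in functional regression with independent data \citep{cdv,caiyuan}. We bound covariances by coupling, as in \cite{hk}, and treat the errors by the projection method of \cite{gordin} and \cite{hannan}. Normalization by the exact standard deviation appears in \cite{cms} and \cite{shang}. The closest work besides DT is \cite{kutta}, who prove a pivotal limit for the spectral cut-off estimator under $\varphi$-mixing. Our step of moving the regularized inverse onto $\beta_0$ is related to their ``smoothness shift''.

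\section{Scalar-on-function linear regression}

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2([0,1])$, and $|U|_p=(\E|U|^p)^{1/p}$ for a real random variable $U$. The symbol $\rightsquigarrow$ denotes weak convergence in the space $\ell^\infty$ of bounded functions, and $\BB$ is a standard Brownian motion. Constants $C$ do not depend on $n$ or on $\lambda\in(0,1]$.

\subsection{The RKHS estimator}\label{sec:rkhs}

Let $\HH$ be the Sobolev space of order $m\ge1$ on $[0,1]$, let $\beta_0\in\HH$, and put $J(\beta,\beta')=\ip{\beta^{(m)}}{\beta'^{(m)}}$. The estimator based on the first $k$ observations is
\begin{equation}\label{est}
\hb_k=\underset{\beta\in\HH}{\arg\min}\ \bigg[\frac1{2k}\sum_{i=1}^k\big(Y_i-\ip{X_i}\beta\big)^2+\frac\lambda2J(\beta,\beta)\bigg]\,,
\end{equation}
where $\lambda=\lambda_n>0$. We use it for $k=\fl$, $\nu\in[\nu_0,1]$, with $\nu_0\in(0,1]$ fixed. We shall see that, with probability tending to one, all these minimizers exist and are unique. The predictors are centred, and we define
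\[
V(\beta,\beta')=\E\{\ip{X_0}\beta\ip{X_0}{\beta'}\}\,,\qquad V(\beta)=V(\beta,\beta)\,,\qquad \ip\beta{\beta'}_K=V(\beta,\beta')+\lambda J(\beta,\beta')\,.
\]

\begin{assumption}\label{a1}
The covariance kernel of $X_0$ is continuous, and its integral operator on $L^2([0,1])$ is injective.
\end{assumption}

For fixed $\lambda$, the norm $\|\cdot\|_K$ is then equivalent to the Sobolev norm. Indeed, $J$ controls the difference between $\beta$ and its Taylor polynomial of degree $m-1$, and $V$ is positive definite on these polynomials. Hence $(\HH,\ip\cdot\cdot_K)$ is an RKHS.

\begin{assumption}[Simultaneous diagonalization]\label{a2}
There are functions $\varphi_j\in\HH$ and constants $a\ge0$, $D>a+1/2$ such that $\|\varphi_j\|_\infty\le Cj^a$ and
\[
V(\varphi_j,\varphi_{j'})=1\{j=j'\}\,,\qquad J(\varphi_j,\varphi_{j'})=\rho_j\,1\{j=j'\}\,,\qquad \rho_j\asymp j^{2D}\ \ (j\to\infty)\,.
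\]
Every $\beta\in\HH$ equals $\sum_{j\ge1}V(\beta,\varphi_j)\varphi_j$, the series converging in $\|\cdot\|_K$.
\end{assumption}

Define $\tau_\lambda:L^2([0,1])\to\HH$ and $W_\lambda:\HH\to\HH$ by $\ip{\tau_\lambda z}\beta_K=\ip z\beta$ and $\ip{W_\lambda\beta}{\beta'}_K=\lambda J(\beta,\beta')$. Since the functions $\psi_j=(1+\lambda\rho_j)^{-1/2}\varphi_j$ form an orthonormal basis of $\HH$,
\begin{equation}\label{tau}
\tau_\lambda z=\sum_{j\ge1}\frac{\ip z{\varphi_j}}{1+\lambda\rho_j}\,\varphi_j\,,\qquad W_\lambda\varphi_j=\frac{\lambda\rho_j}{1+\lambda\rho_j}\,\varphi_j\,.
\end{equation}
We use the abbreviations
\begin{gather*}
N=\lambda^{-1/(2D)}\,,\qquad h=\lambda^{(2a+1)/(2D)}=N^{-2a-1}\,,\qquad Z_i=\tau_\lambda X_i\,,\qquad g=\tau_\lambda\beta_0\,,\\
\beta_\lambda=\beta_0-W_\lambda\beta_0\,,\qquad d_\lambda=\|\beta_\lambda\|^2\,,\qquad s_\lambda=1+V(g)^{1/2}\,.
\end{gather*}
Note that $\lambda/h\to0$ as $\lambda\downarrow0$, and that $\ip{\beta_0}{Z_i}=\ip g{Z_i}_K=\ip{X_i}g$.

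\subsection{Self-normalization}\label{sec:sn}

\begin{assumption}\label{a3}
All moments of $\|X_0\|$ are finite, $\E\ip{X_0}\beta^4\le CV(\beta)^2$ for all $\beta\in\HH$, and $\sum_j\rho_j^2\,V(\beta_0,\varphi_j)^2<\infty$.
\end{assumption}

\begin{assumption}\label{a4}
As $n\to\infty$, we have $\lambda\to0$, $nh^2\to\infty$ and $n\lambda^2h\to0$.
\end{assumption}

\begin{assumption}\label{a5}
The centred variables $X_i=\Phi(\xi_i,\xi_{i-1},\ldots)$ and $\e_i=\Psi(\eta_i,\eta_{i-1},\ldots)$ are measurable functions of two independent i.i.d.\ sequences. Let $X_{i,\ell}$ and $\e_{i,\ell}$ be obtained by replacing the innovations with index at most $i-\ell$ by new independent copies. For some $p\in(2,3)$, we have $|\e_0|_p<\infty$ and
\[
\sum_{\ell\ge0}|\e_0-\e_{0,\ell}|_p<\infty\,,\qquad\sum_{\ell\ge0}\delta_\ell<\infty\,,\qquad\text{where }\delta_\ell=\big(\E\|X_0-X_{0,\ell}\|^p\big)^{1/p}\,.
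\]
\end{assumption}

\begin{remark}
Each assumption follows from the one with the same number in DT, where the independence of errors and predictors is recorded in Remark 2.2. We have dropped their exponential moment, their condition (3.4) and two of their rate conditions. They also require summability in Assumption~\ref{a5} with the exponent $1/p$ replaced by a smaller one.
\end{remark}

The first result contains Theorem 2.1 of DT, whose remainder is
\[
v_n=n^{-1/2}N^{a+1+(2D-2a-1)/(2m)}\{\lambda^{1/2}+(nh)^{-1/2}\}(\log n)^{1/2}\,.
\]

\begin{theorem}[Uniform Bahadur representation]\label{thm:bah}
Let $r_n=\lambda+(N/n)^{1/2}$ and $u_n=n^{-1/2}N^{a+1}r_n\log n$. Under Assumptions~\ref{a1}--\ref{a5},
\[
\sup_{\nu\in[\nu_0,1]}\bigg\|\nu\big(\hb_{\fl}-\beta_\lambda\big)-\frac1n\sum_{i=1}^{\fl}\e_iZ_i\bigg\|_K=O_p(u_n)\,.
\]
Moreover, $u_n=o(n^{-1/2})$ and $u_n=o(v_n)$.
\end{theorem}

The leading term of $\|\hb_k\|^2-d_\lambda$ is therefore expected to be $2k^{-1}\sum_{i\le k}\e_i\ip{X_i}g$. With $\gamma(\ell)=\E(\e_0\e_\ell)$, the long-run variance of the summands is
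\[
\sigma_\lambda^2=\sum_{\ell\in\mathbb Z}\gamma(\ell)\,\E\{\ip{X_0}g\ip{X_\ell}g\}\,.
\]

\begin{theorem}[Weak invariance principle]\label{thm:wip}
Suppose Assumptions~\ref{a1}--\ref{a5} hold. Let $b_n>0$ satisfy $b_ns_\lambda=O(1)$ and $b_n\sigma_\lambda\to\sigma\ge0$. Then
\[
\Big\{\sqrt n\,b_n\,\nu^2\big(\|\hb_{\fl}\|^2-d_\lambda\big)\Big\}_{\nu\in[\nu_0,1]}\rightsquigarrow\big\{2\sigma\nu\,\BB(\nu)\big\}_{\nu\in[\nu_0,1]}\,.
\]
If also $\sqrt n\,b_n\lambda s_\lambda\to0$, then $d_\lambda$ may be replaced by $d_0$.
\end{theorem}

DT work with $b_n=h$. They define $\GG(\nu)=\sqrt n\,h\,\nu^2(\|\hb_{\fl}\|^2-d_0)$ and
\begin{gather*}
C_{U,\lambda}(t,t')=h^2\sum_{\ell\in\mathbb Z}{\rm cov}\{\e_0Z_0(t),\e_\ell Z_\ell(t')\}\,,\\
\sigma_d^2=\lim_{\lambda\downarrow0}\int_0^1\!\!\int_0^1C_{U,\lambda}(t,t')\beta_0(t)\beta_0(t')\,dt\,dt'=\lim_{\lambda\downarrow0}h^2\sigma_\lambda^2\,.
\end{gather*}
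Let $\omega$ be a probability measure on $[\nu_0,1]$. We assume $\omega(\{1\})<1$, without which the ratio below is undefined. Put $\TT=\|\hb_n\|^2$ and
\[
\VV=\bigg\{\int\nu^4\big(\|\hb_{\fl}\|^2-\|\hb_n\|^2\big)^2\omega(d\nu)\bigg\}^{1/2},\qquad
\WW=\frac{\BB(1)}{\big[\int\{\nu\BB(\nu)-\nu^2\BB(1)\}^2\,\omega(d\nu)\big]^{1/2}}\,,
\]
and let $\mathcal Q_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\WW$. The three parts of the main theorem contain Theorems 2.3, 2.4 and 2.5 of DT, respectively.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose Assumptions~\ref{a1}--\ref{a5} hold.
\begin{enumerate}
\item[\rm(i)] $\{\GG(\nu)\}_{\nu\in[\nu_0,1]}\rightsquigarrow\{2\sigma_d\,\nu\BB(\nu)\}_{\nu\in[\nu_0,1]}$.
\item[\rm(ii)] If $\sigma_d^2>0$ or, more generally, if
\begin{equation}\label{nd}
s_\lambda=O(\sigma_\lambda)\qquad\text{and}\qquad\sqrt n\,\lambda s_\lambda=o(\sigma_\lambda)\,,
\end{equation}
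then $(\TT-d_0)/\VV$ converges in distribution to $\WW$.
\item[\rm(iii)] For $\Delta>0$, the rejection probability of the test for \eqref{rh} satisfies
\[
\lim_{n\to\infty}\PP\big(\TT>\mathcal Q_{1-\alpha}\VV+\Delta\big)=
\begin{cases}0&\text{if }d_0<\Delta\,,\\
\alpha&\text{if }d_0=\Delta\text{ and the hypothesis of {\rm(ii)} holds}\,,\\
1&\text{if }d_0>\Delta\,.\end{cases}
\]
\end{enumerate}
\end{theorem}

The last result explains why we have added \eqref{nd}.

\begin{theorem}\label{thm:deg}
Suppose Assumptions~\ref{a1}--\ref{a3} and \ref{a5} hold and $\lambda\to0$.
\begin{enumerate}
\item[\rm(i)] We have $\|C_{U,\lambda}\|_\infty=O(h)$ and $\max_{k\le n}\|n^{-1/2}\sum_{i\le k}h\e_iZ_i\|^2=O_p(h)$. In particular $\sigma_d^2=0$, and the Gaussian approximation in Theorem 2.2 of DT holds with the zero process.
\item[\rm(ii)] If $\beta_0\ne0$, the spectral density of $\{\e_i\}$ is everywhere positive and $n\lambda^2\to0$, then \eqref{nd} holds.
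\end{enumerate}
\end{theorem}

\begin{remark}
The condition $n\lambda^2\to0$ is compatible with Assumption~\ref{a4}: take $\lambda=n^{-\theta}$ with $1/2<\theta<D/(2a+1)$. It cannot be omitted from the pivotal limit. Let $m=1$, $f_1=1$ and $f_j(t)=\sqrt2\cos\{(j-1)\pi t\}$ for $j\ge2$. Take $X_i=\sum_jj^{-1}\zeta_{ij}f_j$, where all $\zeta_{ij}$ and $\e_i$ are independent standard normal, and $\beta_0=f_2$. Then $\varphi_j=jf_j$, $\rho_j=\pi^2j^2(j-1)^2$, $a=1$ and $D=2$, and all assumptions of DT hold for $4/11<\theta<2/3$. By \eqref{tau}, $\sigma_\lambda\to2$, $s_\lambda\to3$ and $d_\lambda-d_0\sim-8\pi^2\lambda$. Theorem~\ref{thm:wip} with $b_n=1$ shows that $(\TT-d_0)/\VV$ converges to $\WW$ if $\theta>1/2$, but to $-\infty$ in probability if $\theta<1/2$.
\end{remark}

\appendix

\section{Proofs of the main results}\label{app:A}

Define an element $S_k$ of $\HH$ and a self-adjoint operator $A_k$ on $\HH$ by
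\[
S_k=\frac1k\sum_{i=1}^k\e_iZ_i\,,\qquad A_kv=\frac1k\sum_{i=1}^k\Big[\ip{Z_i}v_KZ_i-\E\{\ip{Z_i}v_KZ_i\}\Big]\,.
\]
In this appendix, all $O_p$ and $o_p$ terms are uniform in $\lfloor n\nu_0\rfloor\le k\le n$. Lemmas~\ref{lem:basic}--\ref{lem:design} give
\begin{equation}\label{input}
\begin{gathered}
\|S_k\|_K=O_p\{(N/n)^{1/2}\}\,,\qquad\|S_k\|=O_p\{(nh)^{-1/2}\}\,,\\
\|A_k\|_{\rm op}+s_\lambda^{-1}\|A_kg\|_K=O_p(n^{-1/2}N^{a+1}\log n)\,.
\end{gathered}
\end{equation}
Assumption~\ref{a4} implies $n^{-1/2}=o(N^{-2a-1})$ and $n\lambda^3\to0$. Since also $\lambda\le N^{-2a-1}$, we have
\begin{equation}\label{rates}
r_n=O(N^{-2a-1/2})\,,\qquad\log n=O(\log N)\,.
\end{equation}
Finally, $a>1/2$ by Lemma~\ref{lem:basic}.

\subsection{Proof of Theorem~\ref{thm:bah}}

The objective in \eqref{est} is quadratic. With respect to $\ip\cdot\cdot_K$, its gradient at $\beta_0$ is $W_\lambda\beta_0-S_k$. Its Hessian is $I+A_k$, because the expected Hessian is the form $V+\lambda J=\ip\cdot\cdot_K$. By \eqref{input} and \eqref{rates}, $\|A_k\|_{\rm op}=O_p(N^{-a}\log N)=o_p(1)$. On the event that $\|A_k\|_{\rm op}\le1/2$ for all $k$ considered, the minimizers therefore exist, are unique, and solve
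\begin{equation}\label{normal}
(I+A_k)(\hb_k-\beta_0)=S_k-W_\lambda\beta_0\,.
\end{equation}
Since $\|W_\lambda\beta_0\|_K\le C\lambda$, this gives
\begin{equation}\label{cons}
\|\hb_k-\beta_0\|_K=O_p(r_n)\,,\qquad\|\hb_k-\beta_0\|=O_p(h^{-1/2}r_n)=o_p(1)\,.
\end{equation}
By \eqref{normal}, the remainder $R_k=\hb_k-\beta_\lambda-S_k$ equals $-A_k(\hb_k-\beta_0)$. Hence
\begin{equation}\label{rem}
\|R_k\|_K=O_p(u_n)\,,\qquad \ip{\beta_0}{R_k}=\ip g{R_k}_K=-\ip{A_kg}{\hb_k-\beta_0}_K=O_p(s_\lambda u_n)\,.
\end{equation}
For $k=\fl$, the function in the theorem is $\nu R_k+(\nu-k/n)S_k$. Its $K$-norm is $O_p(u_n+r_n/n)=O_p(u_n)$. By \eqref{rates}, $\sqrt n\,u_n=O(N^{1/2-a}\log N)\to0$. Finally, $\lambda^{1/2}+(nh)^{-1/2}\ge N^ar_n$, so $u_n/v_n\le N^{-a}(\log n)^{1/2}\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:wip}}

By \eqref{input}, \eqref{rem} and Lemma~\ref{lem:basic}, we have $\|S_k+R_k\|=O_p\{(nh)^{-1/2}\}$ and $\|W_\lambda\beta_0\|\le C\lambda h^{-1/2}$. Expanding the square of $\hb_k=\beta_\lambda+S_k+R_k$ gives
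\begin{align*}
\|\hb_k\|^2-d_\lambda-2\ip{\beta_0}{S_k}&=2\ip{\beta_0}{R_k}-2\ip{W_\lambda\beta_0}{S_k+R_k}+\|S_k+R_k\|^2\\
&=n^{-1/2}\,O_p\Big(s_\lambda\sqrt n\,u_n+\frac\lambda h+\frac1{\sqrt n\,h}\Big)=o_p(s_\lambda n^{-1/2})\,.
\end{align*}
As $\ip{\beta_0}{Z_i}=\ip{X_i}g$ and $b_ns_\lambda=O(1)$, the process in the theorem equals
\[
2\nu\cdot\frac{n\nu}{\fl}\cdot\frac1{\sqrt n}\sum_{i=1}^{\fl}\e_i\ip{X_i}{b_ng}+o_p(1)\,.
\]
Here $n\nu/\fl\to1$ uniformly on $[\nu_0,1]$. Lemma~\ref{lem:fclt} applies to $v=b_ng$, since $V(v)\le b_n^2s_\lambda^2=O(1)$ and $\|v\|\le Cb_nh^{-1}=o(\sqrt n)$. This proves the convergence. The last assertion follows from the bound $|d_\lambda-d_0|\le C\lambda s_\lambda$ in Lemma~\ref{lem:basic}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

(i) Since $s_\lambda\le Ch^{-1/2}$, we have $hs_\lambda\to0$ and $\sqrt n\,h\lambda s_\lambda\le C(n\lambda^2h)^{1/2}\to0$. Apply Theorem~\ref{thm:wip} with $b_n=h$.

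(ii) The two limits just displayed also show that $h\sigma_\lambda\to\sigma_d>0$ implies \eqref{nd}. Under \eqref{nd}, Theorem~\ref{thm:wip} with $b_n=1/\sigma_\lambda$ shows that $H_n(\nu)=\sqrt n\,\sigma_\lambda^{-1}\nu^2(\|\hb_{\fl}\|^2-d_0)$ converges weakly to $2\nu\BB(\nu)$. Now
\[
\frac{\TT-d_0}\VV=\frac{H_n(1)}{\big[\int\{H_n(\nu)-\nu^2H_n(1)\}^2\,\omega(d\nu)\big]^{1/2}}\,.
\]
The denominator of $\WW$ is almost surely positive by Fubini's theorem, because $\PP\{\BB(\nu)=\nu\BB(1)\}=0$ for $0<\nu<1$. The continuous mapping theorem gives the claim.

(iii) By \eqref{cons}, $\TT\to d_0$ and $\VV\to0$ in probability, which settles the cases $d_0\ne\Delta$. The distribution of $\WW$ is continuous, since $\BB(1)$ is independent of the bridge $\BB(\nu)-\nu\BB(1)$. So the case $d_0=\Delta$ follows from (ii).\qed

\subsection{Proof of Theorem~\ref{thm:deg}}

(i) By independence, $C_{U,\lambda}(t,t')=h^2\sum_\ell\gamma(\ell)\E\{Z_0(t)Z_\ell(t')\}$. We have $\E Z_0(t)^2\le C/h$ by Lemma~\ref{lem:basic} and $\sum_\ell|\gamma(\ell)|<\infty$ by Lemma~\ref{lem:noise}. Hence $|C_{U,\lambda}|\le Ch$. The second bound is Lemma~\ref{lem:noise} with $z_i=hZ_i\in L^2([0,1])$.

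(ii) The function $f(x)=\sum_\ell\gamma(\ell)e^{{\rm i}\ell x}$ is continuous, so $\min f>0$. Let $F$ be the spectral measure of the sequence $\ip{X_i}g$, which has mass $V(g)$. Then $\sigma_\lambda^2=\int f\,dF\ge V(g)\min f$. Moreover, $V(g)=\sum_j\ip{\beta_0}{\varphi_j}^2/(1+\lambda\rho_j)^2$ is nondecreasing as $\lambda\downarrow0$, and it is positive because $\beta_0\ne0$ lies in the closed span of the $\varphi_j$. Thus $s_\lambda=O(\sigma_\lambda)$, and $\sqrt n\,\lambda\to0$ gives the second half of \eqref{nd}.\qed

\begin{remark}
For the degenerate statements printed in DT, Theorem~\ref{thm:wip} and Lemma~\ref{lem:fclt} are not needed. Indeed, \eqref{cons} gives $\sup_\nu|\GG(\nu)|=O_p\{(nh)^{1/2}r_n\}=O_p\{(n\lambda^2h)^{1/2}+N^{-a}\}=o_p(1)$, and $\sigma_d=0$.
\end{remark}

\section{Auxiliary lemmas}\label{app:B}

Assumptions~\ref{a1}--\ref{a3} and \ref{a5} are in force throughout. The first inequality in part (a) below is Lemma 3.1 of \cite{shang}.

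\begin{lemma}\label{lem:basic}
For $\beta\in\HH$, $z\in L^2([0,1])$ and $t\in[0,1]$:
\begin{enumerate}
\item[\rm(a)] $\|\beta\|\le Ch^{-1/2}\|\beta\|_K$ and $\|\tau_\lambda z\|\le Ch^{-1}\|z\|$;
\item[\rm(b)] $\E\|Z_0\|_K^2\le CN$, $\E Z_0(t)^2\le Ch^{-1}$ and $s_\lambda\le Ch^{-1/2}$;
\item[\rm(c)] $\|W_\lambda\beta_0\|_K\le C\lambda$ and $|d_\lambda-d_0|\le C\lambda s_\lambda$;
\item[\rm(d)] $a>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting the sum at $j=N$ and using $2D>2a+1$, we find
\begin{equation}\label{sum}
\sum_{j\ge1}\frac{j^x}{1+\lambda\rho_j}\le CN^{x+1}\qquad(0\le x\le2a)\,.
\end{equation}
(a) We have $\|\beta\|^2\le\|\beta\|_K^2\sum_j\|\psi_j\|^2\le Ch^{-1}\|\beta\|_K^2$. Hence $\|\tau_\lambda z\|^2\le Ch^{-1}\|\tau_\lambda z\|_K^2=Ch^{-1}\ip z{\tau_\lambda z}\le Ch^{-1}\|z\|\,\|\tau_\lambda z\|$.

(b) The variables $\zeta_j=\ip{X_0}{\varphi_j}$ are orthonormal. By \eqref{tau}, the quantities $\E\|Z_0\|_K^2$, $\E Z_0(t)^2$ and $V(g)$ equal
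\[
\sum_j\frac1{1+\lambda\rho_j}\,,\qquad\sum_j\frac{\varphi_j(t)^2}{(1+\lambda\rho_j)^2}\,,\qquad\sum_j\frac{\ip{\beta_0}{\varphi_j}^2}{(1+\lambda\rho_j)^2}\,,
\]
and \eqref{sum} applies.

(c) By \eqref{tau}, $\|W_\lambda\beta_0\|_K^2\le\lambda^2\sum_j\rho_j^2V(\beta_0,\varphi_j)^2$. Next, $d_\lambda-d_0=\|W_\lambda\beta_0\|^2-2\ip{\beta_0}{W_\lambda\beta_0}$. The first term is at most $C\lambda^2/h\le C\lambda$. For the second,
\[
|\ip{\beta_0}{W_\lambda\beta_0}|=\lambda|J(g,\beta_0)|=\lambda\Big|\sum_j\rho_jV(\beta_0,\varphi_j)V(g,\varphi_j)\Big|\le C\lambda V(g)^{1/2}\,.
\]

(d) Let $y_j=\E(\zeta_jX_0)$. Bessel's inequality gives $\sum_j\|y_j\|^2\le\E\|X_0\|^2$. Since $1=\ip{y_j}{\varphi_j}\le Cj^a\|y_j\|$, it follows that $\sum_jj^{-2a}<\infty$.
\end{proof}

Let $\mathcal F_i=\sigma(\eta_l:l\le i)$ and define
\[
e_{i,j}=\E(\e_{i+j}\mid\mathcal F_i)-\E(\e_{i+j}\mid\mathcal F_{i-1})\,,\qquad\theta_j=|e_{0,j}|_p\qquad(j\ge0)\,.
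\]
Then $\e_i=\sum_{j\ge0}e_{i-j,j}$ in $L^2$, with orthogonal terms. Since $\e_{j,j}$ is centred and independent of $\mathcal F_0$, we have $\theta_j\le2|\e_j-\e_{j,j}|_p$, and so $\sum_j\theta_j<\infty$.

\begin{lemma}\label{lem:noise}
We have $\sum_\ell|\gamma(\ell)|<\infty$. If $z_i$ are identically distributed elements of a separable Hilbert space, measurable with respect to the sequence $\{\xi_l\}$, then in the norm of that space
\[
\E\max_{k\le n}\Big\|\sum_{i=1}^k\e_iz_i\Big\|^2\le Cn\,\E\|z_1\|^2\,.
\]
\end{lemma}

\begin{proof}
Orthogonality and stationarity give
\begin{equation}\label{gam}
\gamma(\ell)=\sum_{j\ge0}\E(e_{0,j}\,e_{0,j+\ell})\qquad(\ell\ge0)\,,
\end{equation}
so $\sum_{\ell\ge0}|\gamma(\ell)|\le(\sum_j\theta_j)^2$. For fixed $j$, and conditionally on $\{\xi_l\}$, the sums $\sum_{i\le k}e_{i-j,j}z_i$ form a martingale in $k$. By Doob's inequality, the maximum of their norms has $L^2$-norm at most $2\theta_j(n\E\|z_1\|^2)^{1/2}$. Now sum over $j$.
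\end{proof}

The next lemma replaces the empirical process argument of DT.

\begin{lemma}\label{lem:design}
For $n\ge2$,
\[
\E\max_{k\le n}\big(\|kA_k\|_{\rm op}^2+s_\lambda^{-2}\|kA_kg\|_K^2\big)\le CnN^{2a+2}\log^2n\,.
\]
\end{lemma}

\begin{proof}
Fix $v\in\HH$ and put $w_i=\ip{X_i}v$, so that $kA_kv$ is the centred partial sum of the stationary sequence $w_iZ_i$. For $\ell\ge0$, the variable $X'=X_{\ell,\ell}$ is a copy of $X_\ell$ independent of $X_0$. Since $\ip{Z_0}{Z_\ell}_K=\ip{Z_0}{X_\ell}$, the lag-$\ell$ covariance of this sequence is
\begin{align*}
c_\ell&=\E\ip{w_0Z_0}{w_\ell Z_\ell}_K-\|\E(w_0Z_0)\|_K^2
=\E\{w_0w_\ell\ip{Z_0}{X_\ell}\}-\E\{w_0\ip{X'}v\ip{Z_0}{X'}\}\\
&=\E\{w_0w_\ell\ip{Z_0}{X_\ell-X'}\}+\E\{\ip{X_\ell-X'}v\,w_0\ip{Z_0}{X'}\}\,.
\end{align*}
For the first term, use $\|Z_0\|\le Ch^{-1}\|X_0\|$ and H\"older's inequality with exponents $4$, $4$, $2p/(p-2)$, $p$. This bounds it by $Ch^{-1}V(v)\delta_\ell$. For the second, independence and the fourth moment condition give
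\[
\E\{w_0^2\ip{Z_0}{X'}^2\}=\E\{w_0^2V(Z_0)\}\le\E\{w_0^2\|Z_0\|_K^2\}=\sum_j\frac{\E\{w_0^2\ip{X_0}{\varphi_j}^2\}}{1+\lambda\rho_j}\le CNV(v)\,.
\]
By the Cauchy--Schwarz inequality we conclude that
\[
|c_\ell|\le C\delta_\ell\,\Lambda(v)\,,\qquad\text{where }\Lambda(v)=h^{-1}V(v)+N^{1/2}\|v\|\,V(v)^{1/2}\,.
\]
Thus the centred sum over any $b$ consecutive indices has second moment at most $Cb\Lambda(v)$.

We now use the dyadic argument of Rademacher and Menshov. Each $\{1,\ldots,k\}$ is a disjoint union of dyadic blocks, at most one of each length $2^r\le n$. There are at most $n2^{-r}$ blocks of length $2^r$, so the largest of their sums has second moment at most $Cn\Lambda(v)$. Therefore
\[
\E\max_{k\le n}\|kA_kv\|_K^2\le Cn\,\Lambda(v)\log^2n\,.
\]
For $v=g$, the bound $\|g\|\le Ch^{-1}$ gives $\Lambda(g)\le CN^{2a+2}s_\lambda^2$. For the operator norm, use $\|A_k\|_{\rm op}^2\le\sum_j\|A_k\psi_j\|_K^2$ and, by \eqref{sum},
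\[
\sum_j\Lambda(\psi_j)\le C\sum_j\frac{h^{-1}+N^{1/2}j^a}{1+\lambda\rho_j}\le CN^{2a+2}\,.\qedhere
\]
\end{proof}

The last lemma uses the following form of Theorem 3.2 in \cite{mcleish}. If $\{\mu_{n,i}\}$ is a martingale difference array with $\E\max_{i\le n}\mu_{n,i}^2\to0$ and $\sum_{i\le\fl}\mu_{n,i}^2\to\nu$ in probability for each $\nu\in[0,1]$, then $\sum_{i\le\fl}\mu_{n,i}$ converges weakly to $\BB(\nu)$ in $D[0,1]$. As the limit is continuous, the convergence also holds in $\ell^\infty([0,1])$. The martingale approximation below follows \cite{hannan} \citep[see also][]{pu}, and the law of large numbers is a truncation argument in the manner of \cite{andrews}.

\begin{lemma}\label{lem:fclt}
Let $v\in\HH$ depend on $n$, with $V(v)=O(1)$ and $\|v\|=o(\sqrt n)$. Put $w_i=\ip{X_i}v$ and suppose that $\sum_\ell\gamma(\ell)\E(w_0w_\ell)\to\sigma^2$. Then $n^{-1/2}\sum_{i\le\fl}\e_iw_i\rightsquigarrow\sigma\BB(\nu)$ in $\ell^\infty([0,1])$.
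\end{lemma}

\begin{proof}
Let $M_i=\sum_{j\ge0}w_{i+j}e_{i,j}$. These are stationary martingale differences for the filtration generated by $\mathcal F_i$ and the whole sequence $\{\xi_l\}$. By independence, $|M_0|_p\le|w_0|_4\sum_j\theta_j\le C$. By \eqref{gam}, $\E M_0^2=\sum_\ell\gamma(\ell)\E(w_0w_\ell)\to\sigma^2$.

\smallskip\noindent{\bf Step 1: martingale approximation.} We have $\sum_{i\le k}(\e_iw_i-M_i)=\sum_{j\ge0}B_{k,j}$, where
\[
B_{k,j}=\sum_{i=1}^kw_ie_{i-j,j}-\sum_{i=j+1}^{k+j}w_ie_{i-j,j}\,.
\]
Doob's inequality bounds the $L^2$-norm of $n^{-1/2}\max_{k\le n}|B_{k,j}|$ by $C\theta_j$. After cancellation, $B_{k,j}$ has at most $2j$ terms, and the $L^p$-norm of $\max_{1\le i\le n+j}|w_ie_{i-j,j}|$ is at most $C(n+j)^{1/p}$. So the same $L^2$-norm tends to zero for each fixed $j$. By dominated convergence,
\[
n^{-1/2}\max_{k\le n}\Big|\sum_{i\le k}(\e_iw_i-M_i)\Big|\to0\qquad\text{in }L^2\,.
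\]

\noindent{\bf Step 2: sums of squares.} Since $\sum_\ell\delta_\ell<\infty$, we can choose an integer $q\in[\sqrt n,2\sqrt n]$ with $\delta_q\le Cn^{-1/2}$. Let $\mathcal A_i=\sigma(\xi_l,\eta_l:|l-i|\le q)$ and $\widetilde M_i=\E(M_i\mid\mathcal A_i)$.

Fix $j$. For $q\ge j$, the conditional expectation of $\ip{X_{j,q}}v$ given $\{\xi_l\}$ is $\mathcal A_0$-measurable and lies within $L^2$-distance $\|v\|\delta_q=o(1)$ of $w_j$. Also, $\E(e_{0,j}\mid\mathcal A_0)\to e_{0,j}$ in $L^2$ by martingale convergence. By independence of the two innovation sequences, the product of these approximations is within $L^2$-distance $o(1)$ of $w_je_{0,j}$. As $|w_je_{0,j}|_2\le C\theta_j$, dominated convergence yields $|M_0-\widetilde M_0|_2\to0$.

For $c>0$ put $T_i=\min(\widetilde M_i^2,c)$. Since $|\widetilde M_i|_p\le C$, we have $\E|M_i^2-T_i|\le o(1)+Cc^{1-p/2}$. The $T_i$ are stationary and $2q$-dependent, so $n^{-1}\sum_{i\le\fl}T_i$ has variance at most $(4q+1)c^2/n\to0$. Letting $n\to\infty$ and then $c\to\infty$, we obtain $n^{-1}\sum_{i\le\fl}M_i^2\to\nu\sigma^2$ in $L^1$.

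\smallskip\noindent{\bf Step 3: conclusion.} We have $n^{-1}\E\max_{i\le n}M_i^2\le Cn^{2/p-1}\to0$. If $\sigma>0$, apply McLeish's theorem to $\mu_{n,i}=M_i/(\sigma\sqrt n)$. If $\sigma=0$, Doob's inequality gives $n^{-1}\E\max_{k\le n}(\sum_{i\le k}M_i)^2\le4\E M_0^2\to0$. In both cases, Step 1 completes the proof.
\end{proof}

\end{document}
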